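\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\PM}{pm}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\hel}{hel}

\begin{document}

\title{The second term in Br\'egman's inequality for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Br\'egman and of Kahn and Lov\'asz, a graph with $N$ vertices
and maximum degree $D$ has at most $((D+O(\log D))/e)^{N/2}$ perfect matchings.
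For linear $3$-uniform hypergraphs the entropy method gives the bound
$((D+O(D^{1/2}))/e^2)^{N/3}$. We prove that $O(D^{1/2})$ can be replaced by
$O(\log D)$, which is best possible up to the implied constant. We also find the
optimal exponent for linear $4$-uniform hypergraphs, and save a power of $D$ in
every higher uniformity. The proof interpolates between the vertex set of a
random submatching and a set of independently chosen vertices.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{perfect matching} of a $k$-uniform hypergraph, or \emph{$k$-graph},
$\calG$ is a set of edges that partitions the vertices. We write $\PM(\calG)$
for the number of perfect matchings, and we call $\calG$ \emph{linear} if any
two vertices lie in at most one edge. Many counting problems in design theory
ask for $\PM(\calG)$ with $\calG$ linear. For example, the entries of a Latin
square form a linear $3$-graph on the rows, columns, and symbols, and its
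perfect matchings are the transversals of the square.

How large can $\PM(\calG)$ be if $\calG$ is linear, with $N$ vertices and
maximum degree $D$? For graphs the answer is classical. Br\'egman~\cite{bregman}
in the bipartite case, and Kahn and Lov\'asz in general (see~\cite{AF}), proved
that
\[
  \PM(\calG)\le (D!)^{N/2D}
  =\left(\frac{D+\frac12\log D+O(1)}{e}\right)^{N/2},
\]
with equality for disjoint copies of $K_{D,D}$.

For $k\ge3$ the leading term is known. Linial and Luria~\cite{LL} adapted
Radhakrishnan's entropy proof~\cite{radhakrishnan} of Br\'egman's theorem to
bound the number of Steiner triple systems, and Keevash~\cite{keevash} proved a
matching lower bound. Transversals were treated by Taranenko~\cite{taranenko}
and by Glebov and Luria~\cite{GL}. The general statement is due to
Luria~\cite[Theorem~3.1]{luria}.\footnote{Luria allows codegrees of size $o(D)$
and states the error as $o(D)$. The rate given here is what his proof yields for
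linear hypergraphs; the relevant integral is estimated in~\cite{DDK}.}

\begin{theorem}[Luria]\label{thm:luria}
Fix $k\ge3$. If $\calG$ is a $D$-regular linear $k$-graph with $N$ vertices then
\[
  \PM(\calG)\le\left(\frac{D+O(D^{1-1/(k-1)})}{e^{k-1}}\right)^{N/k}.
\]
\end{theorem}

The origin of this error term is simple. One exposes a uniformly random perfect
matching in a random order. When a proportion $t$ of the vertices remain, a
vertex lies in about $1+Dt^{k-1}$ available edges, where the $1$ accounts for
the edge that really covers it. The resulting bound is the integral of
$\log(1+Dt^{k-1})$, and the $1$ dominates as soon as $t<D^{-1/(k-1)}$. For
graphs this loss has the right order of magnitude. We show that for $k\ge3$ it
does not, and for triple systems we determine the true order.

\begin{theorem}\label{thm:three}
If $\calG$ is a linear $3$-graph with $N$ vertices and maximum degree at most
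$D$, where $D\ge2$, then
\[
  \PM(\calG)\le\left(\frac{D+O(\log D)}{e^2}\right)^{N/3}.
\]
\end{theorem}

This is best possible up to the implied constant. Eberhard, Manners, and
Mrazovi\'c~\cite{EMM} proved that the addition table of an abelian group of odd
order $n$ has
\begin{equation}\label{eq:emm}
  (e^{-1/2}+o(1))\frac{n!^2}{n^{n-1}}
  =\left(\frac{n+2\log n+O(1)}{e^2}\right)^n
\end{equation}
transversals, and we may take $n=D$ or $n=D-1$.

The proof of Theorem~\ref{thm:three} uses only basic properties of entropy. It
extends in several directions.

\subsection{Larger edges}

In higher uniformity we more than double the exponent $1/(k-1)$ of the saving in
Theorem~\ref{thm:luria}.

\begin{theorem}\label{thm:linear}
Fix $k\ge4$ and $0<\alpha<2/(k-2)$. If $\calG$ is a linear $k$-graph with $N$
vertices and maximum degree at most $D$, where $D\ge2$, then
\[
  \PM(\calG)\le\left(\frac{D+O(D^{1-\alpha})}{e^{k-1}}\right)^{N/k}.
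\]
\end{theorem}

The second term in the numerator can never be taken smaller than $(k-1)/2$ (see
Proposition~\ref{prop:lower}). Thus for $k=4$ its true size is $D^{o(1)}$. For
$k\ge5$ we do not determine the optimal exponent.

These theorems apply directly to designs. By Theorem~\ref{thm:three}, a graph
with $m$ edges, each in at most $D$ triangles, has at most
$(D/e^2)^{m/3}D^{O(m/D)}$ triangle decompositions, and a Latin square of order
$n$ has at most $n^{O(1)}(n/e^2)^n$ transversals. By Theorem~\ref{thm:linear},
any two orthogonal Latin squares of order $n$ have at most
$(n/e^3)^n\exp(n^{o(1)})$ common transversals.

\subsection{Degree sequences and entropy}

Like Br\'egman's inequality, our bound has a version for irregular hypergraphs,
and linearity can be relaxed. We consider two cases throughout the paper. For
$0<\delta\le1/2$, define $\rho(\delta)$ as follows.
\begin{enumerate}[label=(\roman*)]
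\item In the \emph{general case}, $k\ge3$ and
$\rho(\delta)=\delta^{1/\lfloor k/2\rfloor}\log(1/\delta)$.
\item In the \emph{linear case}, $k\ge4$, the hypergraph is assumed linear, and
$\rho(\delta)=\delta^\alpha$ for a fixed $\alpha$ with $0<\alpha<2/(k-2)$.
\end{enumerate}
Implied constants depend only on $k$ and, in the linear case, on $\alpha$.

\begin{theorem}\label{thm:degrees}
Let $\calG$ be a $k$-graph with $N$ vertices and degrees $d(v)$, in which any
two vertices lie in at most $\Delta\ge1$ edges. In either case, for every
$D\ge2\Delta$,
\[
  \PM(\calG)\le e^{O(N\rho(\Delta/D))}
  \prod_v\left(\frac{\max(d(v),D)}{e^{k-1}}\right)^{1/k}.
\]
\end{theorem}

Theorems~\ref{thm:three} and~\ref{thm:linear} follow by taking $\Delta=1$. In
turn we deduce Theorem~\ref{thm:degrees} from an inequality for an arbitrary
random perfect matching. Inequalities of this shape were proved by Cuckler and
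Kahn~\cite{CK} for graphs and by Kahn~\cite[Theorem~4.2]{kahn} for hypergraphs;
our contribution is the error term.

\begin{theorem}\label{thm:entropy}
Let $M$ be a random perfect matching, with any distribution, of a $k$-graph with
$N$ vertices. Put $x_e=\P(e\in M)$ and $x_{uv}=\sum_{e\supset\{u,v\}}x_e$. Let
$0<\delta\le1/2$ and
\[
  \beta=\delta+\frac1N\sum_{\{u,v\}\colon x_{uv}>\delta}x_{uv}.
\]
Then, in either case,
\[
  H(M)\le\sum_e x_e\log\frac1{x_e}-\frac{k-1}{k}N
  +O\bigl(N(\rho(\delta)+\beta)\bigr).
\]
\end{theorem}

\subsection{Heuristic explanation of the second term}

A $D$-regular $k$-graph has roughly $(eD)^{N/k}$ sets of $N/k$ edges. If the $N$
vertices of a random such set were independent, they would be distinct with
probability $N!/N^N\approx e^{-N}$. This predicts the main term
$(D/e^{k-1})^{N/k}$.

The prediction is too small when independence fails for algebraic reasons.
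Suppose the vertices are labelled by an abelian group in such a way that each
edge, and also the whole vertex set, has sum zero. Then every set of edges
automatically satisfies one of the conditions for being a perfect matching, and
we expect to gain a factor as large as the order of the group. This accounts for
a factor $n$ in~\eqref{eq:emm}.

An upper bound for $\PM(\calG)$ should therefore limit the number of such
labellings. These form a locally correctable code, since each label can be
recovered in $D$ different ways from $k-1$ others. Our exponents are indeed
familiar from coding theory. The exponent $1/\lfloor k/2\rfloor$ occurs in the
bound of Kerenidis and de Wolf~\cite{KdW}, and $2/(k-2)$ occurs, for even $k$, in
that of Alrabiah and Guruswami~\cite{AG}. We use no results about codes, but we
borrow two ideas from that subject: cutting a constraint roughly in half, and
joining constraints into long chains, as done by Kothari and Manohar~\cite{KM}.

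\subsection{Layout of the paper}

Section~\ref{sec:prelim} contains some elementary inequalities. In
Section~\ref{sec:outline} we state three propositions and deduce
Theorem~\ref{thm:entropy} from them. The propositions are proved in
Sections~\ref{sec:split}--\ref{sec:derivative}. In Section~\ref{sec:count} we
pass from entropy to counting and give the lower bound mentioned above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy and divergence}

Logarithms are natural, $H$ is Shannon entropy, and
$h(t)=-t\log t-(1-t)\log(1-t)$. For $a\ge0$ and $b>0$ put
\[
  \kl(a,b)=a\log(a/b)-a+b,\qquad \hel(a,b)=(\sqrt a-\sqrt b)^2.
\]
The function $\kl$ is convex and homogeneous of degree one, and hence
subadditive. If $a>0$ then $\kl(a,b)=a\psi(\log(a/b))$, where
\begin{equation}\label{eq:psi}
  \psi(t)=t-1+e^{-t}\ge\frac{t^2}{2+\max(t,0)}.
\end{equation}

\begin{lemma}\label{lem:elementary}
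Let $a\ge0$ and $b,c>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lambda\ge1$ and $a\le e^\lambda b$ then
$\kl(a,b)\le9\lambda\hel(a,b)$. Always $\hel(a,b)\le\kl(a,b)$.
\item If $\lambda\ge1$, $|\log(b/c)|\le\lambda$, and $0<\eps\le1$, then
\[
  \kl(a,c)\le\kl(a,b)+(1+\eps)\kl(b,c)+(4\lambda/\eps)\hel(a,b).
\]
\item If $b\le2c$ then $\kl(a,c)\le\frac54\kl(a,b)+C\hel(b,c)$, with $C$
absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may take $b=1$ and $a=t^2$. If $t\le2$ then
$\kl(a,b)\le(t^2-1)^2\le9(t-1)^2$, and if $t\ge2$ then
$\kl(a,b)\le\lambda t^2\le4\lambda(t-1)^2$. The lower bound follows from
$\log t\ge1-1/t$.

For the other parts put $L=\log(b/c)$, so that
\[
  \kl(a,c)=\kl(a,b)+\kl(b,c)+(a-b)L.
\]
We have $|a-b|\le\hel(a,b)+2\sqrt{b\hel(a,b)}$. In (ii), \eqref{eq:psi} gives
$bL^2\le3\lambda\kl(b,c)$, so
\[
  |(a-b)L|\le\lambda\hel(a,b)+2\sqrt{3\lambda\hel(a,b)\kl(b,c)},
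\]
and we apply the AM--GM inequality. In (iii), the inequality
$\kl(a,be^{4L})\ge0$ rearranges to
\[
  4(a-b)L\le\kl(a,b)+b(e^{4L}-1-4L).
\]
Since $L\le1$, the last term is at most a constant times $bL^2\le3\kl(b,c)$. Now
use (i).
\end{proof}

\subsection{Heavy pairs}

Until Section~\ref{sec:count} we work in the setting of
Theorem~\ref{thm:entropy}. Let $V$ be the vertex set, and discard the edges with
$x_e=0$. Note that $\sum_{e\ni v}x_e=1$ for every $v$. Call a pair $\{u,v\}$
\emph{heavy} if $x_{uv}>\delta$, and call an edge \emph{light} if it contains no
heavy pair. From the definition of $\beta$,
\begin{equation}\label{eq:heavy}
  \sum_{e\text{ not light}}x_e\le\beta N,\qquad
  \sum_{\{u,v\}}x_{uv}^2\le k\beta N.
\end{equation}
For all distinct $u$ and $v$, heavy or not, we have
\begin{equation}\label{eq:spread}
  \sum_{e\supset\{u,v\},\ e\text{ light}}x_e\le\delta.
\end{equation}

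Subadditivity of entropy gives the crude bound
\begin{equation}\label{eq:crude}
  H(M)\le\sum_eh(x_e)\le\sum_ex_e\log(1/x_e)+N/k.
\end{equation}
As $\beta\ge\delta$, we may therefore assume that $\delta$ is smaller than any
given constant.

\section{Outline of the proof}\label{sec:outline}

Let $M_\theta$ be obtained from $M$ by keeping each edge independently with
probability $\theta$, and let $X\in\{0,1\}^V$ be the indicator of the set of
vertices covered by $M_\theta$. Let $Y$ be obtained from $X$ by flipping each
coordinate independently with probability $\eta$. Each coordinate of $Y$ equals
$1$ with probability
\[
  q=\eta+\theta(1-2\eta).
\]
Write $\nu$ for the product Bernoulli$(q)$ measure, on any set of coordinates.
Define
\[
  g(y)=\frac{\P(Y=y)}{\nu(y)},\qquad
  \Psi(\theta,\eta)=\E\log g(Y)=Nh(q)-H(Y).
\]
Thus $\Psi$ measures how far the coordinates of $Y$ are from being independent.

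The first step is to bound $H(M)$ in terms of $\Psi(\theta,0)$. There is some
slack in this bound, which we will need later, so we record it. For $0<t<1$ put
\begin{equation}\label{eq:K}
  K(t)=\sum_ex_e\sum_R
  \kl\left(\P(M_t\setminus\{e\}=R\mid e\in M),\
  \frac{\P(M_t=R)}{(1-t)^k}\right)\ge0,
\end{equation}
where $R$ runs over the possible values of $M_t$ that cover no vertex of $e$.

\begin{proposition}\label{prop:split}
For $0<\theta\le1/2$,
\[
  H(M)\le\sum_ex_e\log\frac1{x_e}-\frac{k-1}kN
  +\Psi(\theta,0)-2\int_0^\theta K(t)\,dt+k\theta^{-k}\beta N.
\]
\end{proposition}

To bound $\Psi$ we follow a path along which $\eta$ increases from almost zero
while $\theta$ decreases to zero. At the end of the path $\Psi=0$. Increasing
$\eta$ lowers $\Psi$, and we will show that decreasing $\theta$ compensates for
this.\footnote{Exchanging one source of randomness for another along a tuned
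path is a standard device in statistical physics and inference; see for
instance~\cite{BM}.}

The two rates of change are governed by the sensitivity of $g$ to flipping a
vertex and to flipping an edge. Write $\oplus$ for the flipping of coordinates,
and $\zero$ and $\one$ for constant vectors. For $s\in\{0,1\}$ put
\[
  A_s=\frac1N\sum_{v\in V}
  \E\left[\log\frac{g(Y)}{g(Y\oplus v)}\Bigm|Y_v=s\right],
  \qquad A=A_0+A_1.
\]
Each summand is a relative entropy, so $A_s\ge0$. Put also
\[
  B=\frac kN\sum_ex_e\sum_{y\in\{0,1\}^{V\setminus e}}
  \nu(y)\hel\bigl(g(y,\zero),g(y,\one)\bigr).
\]

We now fix the parameters. In the general case let
\[
  \ell=1,\qquad \sigma=\lfloor k/2\rfloor,\qquad \kappa=2.
\]
In the linear case let $\ell$ be a large odd integer, and let
\[
  \sigma=(k-2)/2+1/\ell<1/\alpha,\qquad\kappa=1.
\]
In both cases $\sigma\ge1$. Let $\eta_0=\delta^{1/\sigma}$, and let $\eta_1>0$ be
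sufficiently small in terms of $k$ and $\ell$. We may assume that
$\eta_0\le\eta_1/2$. In the next two propositions and in
Sections~\ref{sec:chains}--\ref{sec:derivative} we assume that
\begin{equation}\label{eq:range}
  \eta_0\le\eta\le\eta_1,\qquad0<\theta\le1/2,\qquad q\ge\eta_1,
\end{equation}
and we write
\[
  \Lambda=2\log(1/\eta),\qquad\omega=\eta_0/\eta,\qquad
  \calE=\Lambda\beta+\omega+\Lambda\omega^\kappa.
\]
Flipping one coordinate of $y$ changes each of $\P(Y=y)$ and $\nu(y)$ by a factor
of at most $1/\eta$, so
\begin{equation}\label{eq:lipschitz}
  |\log g(y\oplus v)-\log g(y)|\le\Lambda.
\end{equation}

We must distinguish two kinds of constant. The letter $C$ denotes a constant,
not always the same, that depends on $k$ and $\ell$ but \emph{not} on $\eta_1$.
Constants implied by $O(\cdot)$ may also depend on $\eta_1$. In particular
$1/q=O(1)$.

\begin{proposition}\label{prop:vertex}
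We have $A\le C\Lambda B+O(\calE)$.
\end{proposition}

\begin{proposition}\label{prop:theta}
We have
\[
  \partial_\theta\Psi\le2K(\theta)-\frac{NB}{16k}+C\eta\Lambda NA
  +O(N\calE/\Lambda).
\]
\end{proposition}

Proposition~\ref{prop:vertex} is the heart of the matter. For $k=3$ the idea is
the following. If $B$ is small then adding the three vertices of an edge hardly
changes $g$, so adding two of them has the same effect as removing the third. On
the other hand, a flip at a random neighbour of $v$ is concealed by the noise,
and this implies that the costs of two flips add up. Hence $2A_0\approx A_1$. In
the same way $2A_1\approx A_0$, so both quantities are small.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $\partial$ be either partial derivative. We have
$\E\,(\partial\log\nu)(Y)=0$, because the coordinates of $Y$ have mean $q$.
Therefore
\begin{equation}\label{eq:derivative}
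  \partial\Psi=\sum_y\partial\P(Y=y)\,\log g(y).
\end{equation}
Since $\partial_\eta\P(Y=y)=(1-2\eta)^{-1}\sum_v(\P(Y=y\oplus v)-\P(Y=y))$, this
gives
\begin{equation}\label{eq:deta}
  \partial_\eta\Psi=-N\,\frac{(1-q)A_0+qA_1}{1-2\eta}\ge-2NA.
\end{equation}
By taking $\eta_1$ small we can make $\eta\Lambda^2$ as small as we please. Hence
Propositions~\ref{prop:vertex} and~\ref{prop:theta} give a constant $C_1\ge1$,
independent of $\eta_1$, such that
\begin{equation}\label{eq:dtheta}
  \partial_\theta\Psi\le2K(\theta)-\frac{NA}{C_1\Lambda}+O(N\calE/\Lambda)
\end{equation}
throughout the range~\eqref{eq:range}.

Consider the path
\[
  \theta(\eta)=2C_1\int_\eta^{\eta_1}2\log(1/t)\,dt
  \qquad(\eta_0\le\eta\le\eta_1),
\]
and put $\theta_0=\theta(\eta_0)$. If $\eta_1$ is small enough then
$\theta_0\le1/2$. Also $\theta(\eta)\ge2(\eta_1-\eta)$, so $\theta_0\ge\eta_1$ and
$q\ge\eta+\theta/2\ge\eta_1$. Thus~\eqref{eq:range} holds on the path for
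$\eta<\eta_1$. As $\theta'=-2C_1\Lambda$, the terms involving $A$
in~\eqref{eq:deta} and~\eqref{eq:dtheta} cancel, and
\[
  \frac d{d\eta}\Psi(\theta(\eta),\eta)\ge2K(\theta)\theta'-O(N\calE).
\]
Integrating, and using $\Psi(0,\eta_1)=0$, we obtain
\[
  \Psi(\theta_0,\eta_0)\le2\int_0^{\theta_0}K(t)\,dt
  +O\left(N\int_{\eta_0}^{\eta_1}\calE\,d\eta\right).
\]
The last integral is $O(\beta+\eta_0\log(1/\eta_0))$ if $\kappa=2$, and
$O(\beta+\eta_0\log^2(1/\eta_0))$ if $\kappa=1$. In both cases it is
$O(\beta+\rho(\delta))$.

Finally, $H(Y)\le H(X)+Nh(\eta)$ and $\theta\le q\le1/2$, so
\[
  \Psi(\theta_0,0)\le\Psi(\theta_0,\eta_0)+Nh(\eta_0)
  \le2\int_0^{\theta_0}K(t)\,dt+O\bigl(N(\beta+\rho(\delta))\bigr).
\]
The theorem follows from Proposition~\ref{prop:split} with $\theta=\theta_0$.
\end{proof}

\section{Splitting the matching}\label{sec:split}

In this section we prove Proposition~\ref{prop:split}. We expose $M$ in a random
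order, as in the proof of Theorem~\ref{thm:luria}, but we do so from both ends.
In this way we never reach a stage at which few vertices remain.

Let $F(t)=H(M_t)$. The pair $(M_\theta,M\setminus M_\theta)$ has entropy
$H(M)+(N/k)h(\theta)$. Each of its two members determines $X$, and the second is
distributed as $M_{1-\theta}$. Hence
\begin{equation}\label{eq:split}
  H(M)+\frac Nkh(\theta)\le F(\theta)+F(1-\theta)-H(X).
\end{equation}

Write $a_e(R)$ and $b_e(R)$ for the two arguments of $\kl$ in~\eqref{eq:K}. Then
\[
  \P(M_t=R\cup\{e\})=tx_ea_e(R),\qquad\P(M_t=R)=(1-t)^kb_e(R).
\]
For any fixed function $\phi$, differentiating the retention probability of one
edge at a time gives
\begin{equation}\label{eq:russo}
  \frac d{dt}\E\,\phi(M_t)
  =\sum_ex_e\sum_Ra_e(R)\bigl(\phi(R\cup\{e\})-\phi(R)\bigr).
\end{equation}
Since $F'(t)=-\sum_R\partial_t\P(M_t=R)\log\P(M_t=R)$, it follows that
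\begin{align*}
  F'(t)&=\sum_ex_e\sum_Ra_e(R)\log\frac{(1-t)^kb_e(R)}{tx_ea_e(R)}\\
  &=\sum_ex_e\log\frac1{x_e}+\frac Nk\log\frac{(1-t)^k}t-K(t)
  +\sum_ex_e\Bigl(\sum_Rb_e(R)-1\Bigr).
\end{align*}
If the vertices of $e$ lie in $k$ different edges of $M$, then $M_t$ misses them
all with conditional probability $(1-t)^k$. Therefore
\[
  \sum_Rb_e(R)\le1+(1-t)^{-k}\sum_{\{u,v\}\subset e}x_{uv},
\]
and by~\eqref{eq:heavy} the last term in $F'(t)$ is at most $k(1-t)^{-k}\beta N$.

Now integrate over $[0,\theta]$ and over $[0,1-\theta]$. We have $F(0)=0$,
$K\ge0$, and
\[
  \left(\int_0^\theta+\int_0^{1-\theta}\right)\log\frac{(1-t)^k}t\,dt
  =(k+1)h(\theta)-(k-1).
\]
Substituting in~\eqref{eq:split} and recalling that
$\Psi(\theta,0)=Nh(\theta)-H(X)$, we obtain Proposition~\ref{prop:split}.

\section{Random chains}\label{sec:chains}

Here we make precise the statement that a few flips are concealed by the noise.
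A reader interested only in Theorem~\ref{thm:three} may assume that every chain
is a single edge.

\subsection{Chains and patterns}

Let $n\in\{1,\ell\}$. We refer to $0,1,\dots,n(k-1)$ as \emph{positions}. For
$1\le i\le n$ the $i$th \emph{block} is $\{(i-1)(k-1),\dots,i(k-1)\}$. A position
that belongs to two blocks is a \emph{joint}, and the other $n(k-2)+2$ positions
are \emph{free}.

A \emph{chain} of length $n$ is an assignment $\tau=(v_j)$ of vertices to
positions in which the $i$th block is mapped onto an edge $e_i$, for each $i$. We
choose $\tau$ at random, independently of $(M,X,Y)$, with probability
\[
  \frac1N\prod_{i=1}^n\frac{x_{e_i}}{(k-1)!}.
\]
The chain can be generated outwards from any position. We place a uniformly
random vertex there. Then, whenever a block has just one filled position, holding
$v$ say, we choose $e\ni v$ with probability $x_e$ and fill the rest of the block
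with $e\setminus\{v\}$ in a random order. In particular each $v_j$ is uniform,
and $\P(e_i=e)=kx_e/N$. By~\eqref{eq:spread}:
\begin{equation}\label{eq:step}
  \parbox{0.8\textwidth}{at each step, the conditional probability that the
  chosen edge is light and that a specified vertex is among those newly placed is
  at most $\delta$.}
\end{equation}

Call $\tau$ \emph{proper} if its vertices are distinct. Call it \emph{good} if
its edges are light and the vertices at different positions lie in different
edges of $M$. Good chains are proper, and
\begin{equation}\label{eq:good}
  \P(\tau\text{ is not good})=O(\beta).
\end{equation}
Indeed, \eqref{eq:heavy} deals with edges that are not light and with two
positions in the same block, and~\eqref{eq:step} deals with all other pairs of
positions.

A \emph{pattern} is a function $z$ from the positions to $\{0,1\}$. For proper
$\tau$ and $y\in\{0,1\}^{V\setminus\tau}$, let $g_z=g(y,z)$ be the value of $g$
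at the vector that extends $y$ by $z_j$ at each $v_j$. For a function $\phi$ of
$\tau$ and $y$ we put
\[
  \av\phi=\E_\tau\,1_{\tau\text{ proper}}\sum_y\nu(y)\phi(\tau,y).
\]
Given $M$, the values of $Y$ on a good chain have law $\nu$. So
by~\eqref{eq:good}, for every pattern $z$,
\begin{equation}\label{eq:mass}
  \av{g_z}=1+O(\beta).
\end{equation}

We divide the free positions of a chain of length $\ell$ into two nearly equal
sets. Number them $1,2,\dots$ from left to right. Let $T$ consist of the
odd-numbered ones together with the last one, and let $T'$ consist of the rest.
Then $|T|>|T'|$. For an interval $J$ of blocks and a set $U$ of free positions,
let $|J|$ be the number of blocks in $J$, and let $U_J$ be the part of $U$ lying
in those blocks. We claim that
\begin{equation}\label{eq:balanced}
  |T_J|,\ |T'_J|\le\sigma|J|+1.
\end{equation}
If $J$ contains every block then this holds because
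$|T|=\lfloor\ell(k-2)/2\rfloor+2\le\sigma\ell+1$. Otherwise $J$ has at most
$(k-2)|J|+1$ free positions, so at most $(k-2)|J|/2+1$ of either parity. This
proves~\eqref{eq:balanced} unless $J$ contains the last position and that
position is even-numbered. As $\ell$ is odd, $k$ is then even, and $J$ has exactly
$(k-2)|J|/2$ odd-numbered positions. So~\eqref{eq:balanced} holds in this case
too.

\subsection{A concentration estimate}

Let $I$ be a single position or a block, called the \emph{root}, and let $S$ be a
set of positions disjoint from $I$. We say that $(I,S)$ is \emph{admissible} if
either
\begin{enumerate}[label=(\alph*)]
\item $S=\emptyset$, or
\item the chain has length $\ell$, $I=\{j\}$, and $S=\{i\in U:i<j\}$, where
$j\in U$ and $U$ is $T$ or $T'$.
\end{enumerate}
Let $p(a\mid b)$ be $1-\eta$ if $a=b$ and $\eta$ otherwise. Fix a pattern $z$ and
put $z'=z\oplus S$. For proper $\tau$ define
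\[
  \zeta_\tau=\prod_{i\notin I}\frac{1_{Y_{v_i}=z'_i}}{\nu(z_i)}\cdot
  \frac{p(z_i\mid X_{v_i})}{p(z'_i\mid X_{v_i})},
\]
and put $\zeta_\tau=0$ for other $\tau$. Let $\E_I$ denote the average over
$\tau$ with the root vertices and $(M,X,Y)$ held fixed, and let
$\zeta=\E_I\zeta_\tau$.

\begin{lemma}\label{lem:concentration}
If $(I,S)$ is admissible then $\zeta=1+W+W'$, where
\[
  \E|W'|=O(\beta),\qquad\E W^2=O(\omega),\qquad\E W^{2\kappa}=O(\omega^\kappa).
\]
\end{lemma}

\begin{proof}
Put
\[
  W=\E_I(\zeta_\tau-1)1_{\tau\text{ good}},\qquad
  W'=\E_I(\zeta_\tau-1)1_{\tau\text{ not good}}.
\]
Given $M$ and $X$, the factors of $\zeta_\tau$ are independent, and the $i$th has
mean $p(z_i\mid X_{v_i})/\nu(z_i)=O(1)$. With~\eqref{eq:good} this gives the bound
for $W'$. It also shows that $\E[\zeta_\tau\mid M]=1$ for good $\tau$, since the
$X_{v_i}$ are then independent given $M$. Note that the $i$th factor is
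$O(1/\eta)$ if $i\in S$ and $O(1)$ otherwise.

To estimate $\E W^2$, take two chains $\tau$ and $\tau'$ with the same root
vertices, generated independently from there. Call them \emph{linked} if both are
good and some edge of $M$ contains a nonroot vertex of each. By~\eqref{eq:step},
this has probability $O(\delta)$ for any given $M$ and $\tau$. If two good chains
are not linked then $\zeta_\tau$ and $\zeta_{\tau'}$ are independent given $M$, so
they contribute nothing to $\E W^2$. In any case the bounds on the factors give
\[
  \E[\zeta_\tau\zeta_{\tau'}\mid M]=O(\eta^{-t}),\qquad
  t=|\tau(S)\cap\tau'(S)|.
\]
The linked pairs with $t=0$ contribute $O(\delta)=O(\omega)$. For the others it is
enough to prove the following claim: given the root vertex, a nonempty set
$U\subset S$, and prescribed vertices for the positions in $U$, the probability
that $\tau'$ is good and agrees with the prescription is $O(\eta_0^{|U|})$.
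Indeed, for each $\tau$ there are $O(1)$ prescriptions using vertices of
$\tau(S)$, so the pairs with a given $t\ge1$ then contribute
$O(\omega^t)=O(\omega)$.

To prove the claim, note that we are in case (b). Call a maximal interval of
blocks meeting $U$ a \emph{run}. Call a run \emph{rigid} if it does not contain
the root $j$ and one of its blocks contains two elements of $U$. Put $c(J)=|J|+1$
if $J$ is rigid, and $c(J)=|J|$ otherwise. Then
\begin{equation}\label{eq:cost}
  |U_J|\le\sigma c(J)
\end{equation}
for every run $J$. If $J$ contains $j$ this follows from~\eqref{eq:balanced},
because $j\notin U$. If $J$ is rigid it follows from~\eqref{eq:balanced} and
$\sigma\ge1$. In the remaining case $|U_J|=|J|$.

Generate $\tau'$ outwards from $j$. By~\eqref{eq:step}, each block in a run costs
a factor $\delta$. Suppose $J$ is a rigid run. Then $\ell>1$, so we are in the
linear case. Some block of $J$ has two prescribed vertices, which determine its
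edge. Each neighbouring block in $J$ contains a vertex of this edge and a further
prescribed vertex, so there are $O(1)$ possibilities for its edge. Continuing, we
find that the prescription leaves $O(1)$ possibilities for the vertex at the joint
at the right end of $J$. Now $J$ lies to the left of $j$, so this vertex is placed
when we fill the block immediately to the right of $J$. That block belongs to no
run, and different runs give different blocks. Hence each rigid run costs a
further factor $O(\delta)$. By~\eqref{eq:cost} the total probability is
\[
  O(\delta^{\sum_Jc(J)})=O(\delta^{|U|/\sigma})=O(\eta_0^{|U|}),
\]
as claimed.

It remains to bound $\E W^4$ when $\kappa=2$. Then $\ell=1$ and $|S|\le\sigma$, so
$\delta\eta^{-|S|}\le\omega^\sigma\le\omega$. Expand $W^4$ using four good chains
with common root vertices, and consider the graph of links between them. Its
components are independent given $M$, and an isolated chain makes the contribution
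vanish. A specified set of $r$ chains is connected with probability
$O(\delta^{r-1})$, as we see by generating them along a spanning tree. The product
of the corresponding $r$ factors $|\zeta_\tau-1|$ has conditional mean
$O(\eta^{-|S|(r-1)})$. So two components of size two contribute $O(\omega^2)$, and
one component of size four contributes $O(\omega^3)$.
\end{proof}

\subsection{The cost of one flip}

The next lemma says that the average cost of flipping position $j$ is almost
unaffected by the pattern at the other positions, and by first flipping $S$.

\begin{lemma}\label{lem:flip}
Let $\eps\in(0,1]$ depend only on $k$ and $\ell$. If $(\{j\},S)$ is admissible
then, for every pattern $z$,
\[
  \left|\av{g_z\log\frac{g_{z\oplus S}}{g_{z\oplus S\oplus j}}}-A_{z_j}\right|
  \le\eps A_{z_j}+O(\calE).
\]
\end{lemma}

\begin{proof}
Put $s=z_j$, $v=v_j$, and $L=\log(g(Y)/g(Y\oplus v))$. For proper $\tau$ and
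$y\in\{0,1\}^{V\setminus\tau}$, conditioning on $X$ gives
\[
  \E\bigl[\zeta_\tau1_{Y=(y,z')}\bigr]
  =\frac{\P(Y=(y,z))}{\prod_{i\ne j}\nu(z_i)}=\nu(s)\nu(y)g(y,z).
\]
Hence
\[
  \av{g_z\log\frac{g_{z\oplus S}}{g_{z\oplus S\oplus j}}}
  =\E[\zeta L\mid Y_v=s],
\]
where the expectation includes the uniform choice of $v$. Also
$\E[e^{-L}\mid Y_v=s]=1$, so
\[
  A_s=\E[L\mid Y_v=s]=\E[\psi(L)\mid Y_v=s].
\]
Thus the difference we must bound is $\E[(W+W')L\mid Y_v=s]$.

By~\eqref{eq:lipschitz} we have $|W'L|\le\Lambda|W'|$. Moreover
\[
  |WL|\le\eps\psi(L)+O(W^2+\Lambda W^{2\kappa}).
\]
Indeed, if $|L|\le1$ then $\psi(L)\ge L^2/3$ by~\eqref{eq:psi}, and we use the
AM--GM inequality. If $|L|>1$ then $\psi(L)\ge|L|/3$, which suffices when
$|W|\le\eps/3$. If $|W|>\eps/3$ then $|WL|\le\Lambda|W|=O(\Lambda W^{2\kappa})$.
Conditioning on $Y_v=s$ increases the mean of a nonnegative variable by a factor
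of at most $1/q=O(1)$, so the lemma follows from
Lemma~\ref{lem:concentration}.
\end{proof}

\section{From edges to vertices}\label{sec:vertex}

We now prove Proposition~\ref{prop:vertex}. In this section all averages
$\av{\cdot}$ are over chains of length $\ell$.

\begin{lemma}\label{lem:block}
If the pattern $z$ is constant on a block $I$ then
\[
  \av{\hel(g_z,g_{z\oplus I})}\le2B+O(\calE).
\]
\end{lemma}

\begin{proof}
Take $I$ as the root and $S=\emptyset$. Given the root vertices, which form an
edge $e$, the variable $\zeta$ is then a function of $Y|_{V\setminus e}$ alone,
and it is $O(1)$. The left-hand side is the average over the root of
\[
  \sum_{y\in\{0,1\}^{V\setminus e}}\nu(y)\zeta(y)
  \hel\bigl(g(y,\zero),g(y,\one)\bigr).
\]
The terms with $\zeta(y)\le2$ contribute at most $2B$. For the other terms we use
\[
  \nu(y)\hel\bigl(g(y,\zero),g(y,\one)\bigr)
  \le\nu(y)\bigl(g(y,\zero)+g(y,\one)\bigr)
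  \le q^{-k}\P(Y|_{V\setminus e}=y).
\]
They therefore contribute $O(\P(\zeta>2))$, which is $O(\omega+\beta)$ by
Lemma~\ref{lem:concentration}.
\end{proof}

Let $z$ be the pattern that is $0$ on the first block, $1$ on the rest of the
second block, $0$ on the rest of the third, and so on. Flip the blocks one at a
time from left to right. Each block is constant at the moment when it is flipped.
Every joint is flipped twice, so the final pattern is $z^*=z\oplus T\oplus T'$. By
Lemma~\ref{lem:block} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ends}
  \av{\hel(g_z,g_{z^*})}\le2\ell^2B+O(\calE).
\end{equation}

We compare both $z$ and $z^*$ with the intermediate pattern
\[
  w=z\oplus T=z^*\oplus T'.
\]
Write $\log(g_z/g_w)$ as a telescoping sum by flipping the elements of $T$ from
left to right, and apply Lemma~\ref{lem:flip} to each term. Together
with~\eqref{eq:mass}, this gives
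\[
  \av{\kl(g_z,g_w)}\ge(1-\eps)\sum_{j\in T}A_{z_j}-O(\calE).
\]
In the same way,
\[
  \av{\kl(g_{z^*},g_w)}\le(1+\eps)\sum_{j\in T'}A_{z^*_j}+O(\calE).
\]
On the other hand, by~\eqref{eq:lipschitz} and
Lemma~\ref{lem:elementary}(i) and (ii),
\[
  \kl(g_z,g_w)\le(1+\eps)\kl(g_{z^*},g_w)+C\Lambda\hel(g_z,g_{z^*}).
\]
Combining these three inequalities with~\eqref{eq:ends}, we get
\[
  (1-\eps)\sum_{j\in T}A_{z_j}
  \le(1+\eps)^2\sum_{j\in T'}A_{z^*_j}+C\Lambda B+O(\calE).
\]

The same argument applies when $0$ and $1$ are exchanged in the definition of $z$.
Adding the two conclusions gives
\[
  \bigl((1-\eps)|T|-(1+\eps)^2|T'|\bigr)A\le C\Lambda B+O(\calE).
\]
Since $|T|>|T'|$, we can choose $\eps$ in terms of $k$ and $\ell$ so that the
coefficient of $A$ is at least $1/2$. This proves Proposition~\ref{prop:vertex}.

\section{The derivative in $\theta$}\label{sec:derivative}

Finally we prove Proposition~\ref{prop:theta}. In this section all averages
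$\av{\cdot}$ are over chains of length one. Such a chain is an ordered edge $e$,
it is always proper, and $B=\av{\hel(g_\zero,g_\one)}$.

By Lemma~\ref{lem:flip} with $S=\emptyset$, together with~\eqref{eq:mass}, we have
\[
  \av{\hel(g_z,g_{z\oplus j})}\le\av{\kl(g_z,g_{z\oplus j})}\le2A+O(\calE)
\]
for all $z$ and $j$. By the Cauchy--Schwarz inequality, it follows that for all
$z$
\begin{equation}\label{eq:cube}
  \av{\hel(g_\zero,g_z)}\le CA+O(\calE).
\end{equation}

For $y\in\{0,1\}^{V\setminus e}$ define
\[
  f=\frac{\P(Y|_{V\setminus e}=y\mid e\in M)}{\nu(y)},\qquad
  \Gamma_z=\av{\kl(f,g_z)}.
\]
The slack $K$ enters through the following lemma.

\begin{lemma}\label{lem:gamma}
We have $\Gamma_\zero\le\frac54(k/N)K(\theta)+C\eta A+O(\eta\calE)$.
\end{lemma}

\begin{proof}
We first replace $g_\zero$ by its analogue without noise on $e$, namely
\[
  G=\frac{\P(Y|_{V\setminus e}=y,\ X|_e=\zero)}{(1-\theta)^k\nu(y)}.
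\]
In the notation of Section~\ref{sec:split}, with $t=\theta$, we have
\[
  \nu(y)f=\sum_Ra_e(R)Q(y\mid R),\qquad\nu(y)G=\sum_Rb_e(R)Q(y\mid R),
\]
where $Q(y\mid R)=\P(Y|_{V\setminus e}=y\mid M_\theta=R)$. Since $\kl$ is
subadditive and homogeneous,
\begin{equation}\label{eq:processing}
  \av{\kl(f,G)}\le(k/N)K(\theta).
\end{equation}
As $q\ge\theta$, we have $g_\zero\ge(1-\eta)^kG\ge G/2$. So
Lemma~\ref{lem:elementary}(iii) gives
\begin{equation}\label{eq:replace}
  \Gamma_\zero\le\tfrac54\av{\kl(f,G)}+C\av{\hel(G,g_\zero)}.
\end{equation}

To bound the last term we invert the noise on $e$. For a single vertex,
\[
  1_{X_v=0}
  =\E\left[\frac{(1-\eta)1_{Y_v=0}-\eta1_{Y_v=1}}{1-2\eta}\Bigm|X\right].
\]
Multiplying over $v\in e$, we find that
\[
  G=\sum_z(1+\gamma)^{k-|z|}(-\gamma)^{|z|}g_z,\qquad
  \gamma=\frac{\eta q}{(1-2\eta)(1-\theta)}\le2\eta,
\]
where $|z|$ is the number of ones in $z$. The coefficients sum to $1$, so
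\[
  |G-g_\zero|\le C\eta\max_z|g_z-g_\zero|.
\]
Now $\hel(a,g_\zero)$ is within a factor $4$ of $m(|a-g_\zero|)$, where
$m(t)=t^2/(g_\zero+t)$. The function $m$ is increasing, and $m(ct)\le cm(t)$ for
$0\le c\le1$. Since $\eta$ is small, it follows that
\[
  \hel(G,g_\zero)\le C\eta\sum_z\hel(g_\zero,g_z).
\]
The lemma follows from this and~\eqref{eq:cube}--\eqref{eq:replace}.
\end{proof}

Given that $e\in M$, the vectors $Y|_e$ and $Y|_{V\setminus e}$ are independent.
If $e$ is not kept in $M_\theta$ then $Y|_e=z$ with probability
$\pi(z)=\eta^{|z|}(1-\eta)^{k-|z|}$. If $e$ is kept then $Y|_e$ equals the
complementary pattern $\bar z$ with this probability. Hence,
by~\eqref{eq:derivative}, \eqref{eq:russo}, and~\eqref{eq:mass},
\begin{equation}\label{eq:exact}
  \frac kN\partial_\theta\Psi
  =\sum_z\pi(z)\av{f\log\frac{g_{\bar z}}{g_z}}
  =\sum_z\pi(z)(\Gamma_z-\Gamma_{\bar z})+O(\beta).
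\end{equation}

Consider first the term $z=\zero$. We have $\pi(\zero)\ge1/8$, and
$B\le2\Gamma_\zero+2\Gamma_\one$ by Lemma~\ref{lem:elementary}(i). So
\[
  \pi(\zero)(\Gamma_\zero-\Gamma_\one)
  \le\Gamma_\zero-\tfrac18\Gamma_\one
  \le\tfrac98\Gamma_\zero-\tfrac1{16}B.
\]
The other patterns have total probability at most $k\eta$. For each of them,
Lemma~\ref{lem:elementary}(i) and (ii), with~\eqref{eq:lipschitz}
and~\eqref{eq:cube}, give
\[
  \Gamma_z-\Gamma_{\bar z}\le\Gamma_z
  \le C\Lambda\bigl(\Gamma_\zero+A+O(\calE)\bigr).
\]
If $\eta_1$ is small enough then the total coefficient of $\Gamma_\zero$ in our
bound for~\eqref{eq:exact} is at most $5/4$. By Lemma~\ref{lem:gamma},
\[
  \frac kN\partial_\theta\Psi
  \le\frac{25}{16}\cdot\frac kNK(\theta)-\frac B{16}+C\eta\Lambda A
  +O(\eta\Lambda\calE+\beta).
\]
The error is $O(\calE/\Lambda)$, because $\eta\Lambda^2\le1$ and
$\calE\ge\Lambda\beta$. This proves Proposition~\ref{prop:theta}, and the proof of
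Theorem~\ref{thm:entropy} is complete.

\section{Counting perfect matchings}\label{sec:count}

\subsection{The upper bound}

We deduce Theorem~\ref{thm:degrees} by showing that heavy pairs cost more entropy
than they contribute to the error term.

Assume that $\PM(\calG)>0$ and let $M$ be a uniformly random perfect matching, so
that $H(M)=\log\PM(\calG)$. Put
\[
  H_v=\sum_{e\ni v}x_e\log(1/x_e),\qquad D_v=\max(d(v),D).
\]
Take $\delta=b\Delta/D$, where $b$ is a constant to be chosen. If $\delta>1/2$
then $\rho(\Delta/D)$ is bounded below, and the theorem follows
from~\eqref{eq:crude} and $H_v\le\log D_v$. Otherwise
Theorem~\ref{thm:entropy} gives
\begin{equation}\label{eq:count}
  H(M)\le\frac1k\sum_v(H_v+\lambda m_v)-\frac{k-1}kN+O(N\rho(\delta)),
  \qquad m_v=\sum_{u\colon x_{uv}>\delta}x_{uv},
\end{equation}
where $\lambda$ is a constant independent of $b$.

Let $E_v$ be the set of edges that contain a heavy pair at $v$. There are at most
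$m_v/\delta$ such pairs, so $|E_v|\le\Delta m_v/\delta=Dm_v/b$. Also
$\sum_{e\in E_v}x_e\ge m_v/k$. By Jensen's inequality,
\[
  H_v+\frac{m_v}k\log b
  \le\sum_{e\ni v}x_e\log\frac{b^{1_{e\in E_v}}}{x_e}
  \le\log(d(v)+b|E_v|)\le\log D_v+m_v.
\]
Choosing $b=e^{k(\lambda+1)}$, we get $H_v+\lambda m_v\le\log D_v$. Since
$\rho(\delta)=O(\rho(\Delta/D))$, Theorem~\ref{thm:degrees} follows
from~\eqref{eq:count}.

\subsection{A lower bound in every uniformity}

The following proposition shows that the exponent in Theorem~\ref{thm:linear} is
optimal for $k=4$. It is a standard first moment calculation for random lifts;
compare Vontobel~\cite{vontobel} in the case of permanents.

\begin{proposition}\label{prop:lower}
For all $k\ge3$ and $D\ge2$ there is a $D$-regular linear $k$-graph $\calG$, with
$N$ vertices say, such that
\[
  \PM(\calG)\ge\left(\frac{D+(k-1)/2}{e^{k-1}}\right)^{N/k}.
\]
\end{proposition}

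\begin{proof}
Start with any $D$-regular linear $k$-graph, with vertex set $V_0$. For instance,
take the axis-parallel lines of $\{1,\dots,D\}^k$ as vertices and the points as
edges. Let $n$ be a large multiple of $D$. For each edge $e$ and each $v\in e$
choose an independent uniformly random permutation $\pi_{e,v}$ of
$\{1,\dots,n\}$. Let $\calG$ have vertex set $V_0\times\{1,\dots,n\}$ and edges
\[
  e^{(i)}=\{(v,\pi_{e,v}(i)):v\in e\}\qquad(1\le i\le n).
\]
Then $\calG$ is linear and $D$-regular, and $N=n|V_0|$.

For each $e$ choose a set $I_e$ of $n/D$ indices. The edges $e^{(i)}$ with
$i\in I_e$ form a perfect matching exactly when, for each $v$, the $D$ sets
$\pi_{e,v}(I_e)$ are disjoint. Therefore
\[
  \E\PM(\calG)\ge\binom n{n/D}^{D|V_0|/k}
  \left(\frac{n!}{(n/D)!^D}\binom n{n/D}^{-D}\right)^{|V_0|}.
\]
By Stirling's formula, as $n\to\infty$,
\[
  \frac kN\log\E\PM(\calG)\ge k\log D-(k-1)Dh(1/D)-o(1).
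\]
Since $Dh(1/D)\le\log D+1-1/(2D)$, the right-hand side is at least
\[
  \log D-(k-1)+\frac{k-1}{2D}-o(1).
\]
As $De^{(k-1)/2D}>D+(k-1)/2$, some choice of $\calG$ has the required property
when $n$ is large.
\end{proof}

\end{document}
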